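\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Optimal polynomial weights for the multi-species Boltzmann equation]{Optimal polynomial weights for the stability of global equilibrium in the multi-species Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $k$ for which the equilibrium of a gas mixture on the $3$-dimensional torus is exponentially stable in $L^\infty_{x,v}(\langle v\rangle^k)$, under perturbations that preserve the masses, the momentum and the energy. The answer is $k>3$ for hard potentials and $k>5$ for Maxwellian ones, for all masses and all bounded positive angular kernels. The result is new even for a single species of hard spheres.
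\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute gas of $N\ge1$ monatomic species with masses $m_1,\dots,m_N>0$ on $\T^3=\R^3/\mathbb Z^3$. The densities $F_i(t,x,v)$ obey
\begin{equation}\label{BE}
\partial_tF_i+v\cdot\nabla_xF_i=\sum_{j=1}^N\int_{\R^3\times\Sp}B_{ij}\big[F_i(v')F_j(v'_*)-F_i(v)F_j(v_*)\big]\,dv_*d\sigma ,
\end{equation}
where
$$v'=\frac{m_iv+m_jv_*+m_j|v-v_*|\sigma}{m_i+m_j},\qquad v'_*=\frac{m_iv+m_jv_*-m_i|v-v_*|\sigma}{m_i+m_j}.$$
The kernel $B_{ij}$ depends on $|v-v_*|$ and on the angle $\theta$ between $v-v_*$ and $\sigma$.

\subsection{The equilibrium and what is known about its stability}

Collisions preserve the $N+4$ quantities
\begin{equation}\label{cons}
\iint F_i\,dxdv\quad(1\le i\le N),\qquad \sum_i\iint m_ivF_i\,dxdv,\qquad \sum_i\iint m_i|v|^2F_i\,dxdv .
\end{equation}
After normalisation, the equilibrium that they determine is
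$$\mu_i(v)=c_{\infty,i}\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2},\qquad c_{\infty,i}>0.$$
We ask how slowly a small bounded perturbation of $\mu$ may decay in $v$ if the solution is to stay close to $\mu$ and return to it.

For one species of hard spheres, Gualdani, Mischler and Mouhot \cite{GMM} proved exponential stability in $L^1_vL^\infty_x(\langle v\rangle^k)$ for $k>2$, and in $L^\infty_{x,v}(\langle v\rangle^k)$ for $k>6$. Briant and Daus \cite{BD} treated mixtures in spaces of the first kind. The work closest to ours is that of Briant \cite{Bri}. He proved exponential stability for mixtures in $L^\infty_{x,v}$, with stretched exponential weights and with polynomial weights of order $k>k_0$. His threshold $k_0$ is at least $6$ and is unbounded as a function of the mass ratios.

Later work has gone mainly in other directions. For one species, Cao \cite{Cao} allows large amplitudes with polynomial weights of order at least $11$, and the conditional large-data theory of \cite{HJKLP} uses orders above $11$. For mixtures, polyatomic species are treated in \cite{AL} and large amplitudes in \cite{KLS}. Sharp results on the spatial regularity needed for hard spheres appear in \cite{CGSZ,CSZ}. We know of no earlier determination of the optimal velocity weight.

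The proofs in \cite{GMM,Bri} require the linearised gain term to be pointwise smaller than the loss term at high velocities. For a potential of exponent $\gamma$, one cannot expect this when $k\le5+\gamma$, because the profile $|v|^{-5-\gamma}$ carries a constant flux of energy in from infinity. We do not ask for such smallness. Instead we show that eight successive collisions turn an $L^1_{x,v}$ bound into a pointwise one, with exactly the scaling of a volume in velocity space (Lemma \ref{lem:mix}). The conservation of the \emph{total} energy then excludes the flux from infinity, and only the local mass has to be controlled uniformly in $x$.

Several ingredients are classical. Iterated Duhamel formulas go back to Vidav \cite{Vid} and Guo \cite{Guo}, and were combined with integral smallness in \cite{DHWY}. The regularising effect of an iterated gain term was used by Abrahamsson \cite{Abr}. We also use Povzner's inequality and moment generation (see \cite{MW}), a one-sided energy estimate in the manner of Lions \cite{Lio} and Lu \cite{Lu}, and the splitting of \cite{GMM}, with an absorbing cut-off as in \cite{Cao}.

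\subsection{Main results and organisation of the paper}

We view $(F_1,\dots,F_N)$ as one function $F$ of $\xi=(i,v)\in\Xi=\{1,\dots,N\}\times\R^3$. Integration in $\xi$ includes the sum over $i$. We set
$$r=r(\xi)=(1+m_i|v|^2)^{1/2},$$
and write $r_*,r',r'_*,r_j$ for the values at $\xi_*,\xi',\xi'_*,\xi_j$. For weights $w$ and $\psi$ depending on $r$, let
$$\norm f_w=\operatorname*{ess\,sup}_{x,\xi}w|f|,\qquad \norm f_{L^1(\psi)}=\iint\psi|f|\,dxd\xi .$$
We abbreviate $\norm f_k=\norm f_{r^k}$ and $L^1_p=L^1(r^p)$. Our assumptions on the kernels are the following.
\begin{itemize}
\item[(H1)] $B_{ij}=b_{ij}(\cos\theta)|v-v_*|^\gamma$ with $\gamma\in[0,1]$.
\item[(H2)] The functions $b_{ij}=b_{ji}$ are bounded and positive almost everywhere.
\end{itemize}

A datum $F_0=\mu+f_0\ge0$ is \emph{admissible} if it lies in $L^1_2$ and gives the quantities \eqref{cons} the same values as $\mu$. A \emph{solution} is a function $F=\mu+f\ge0$ with locally integrable gain and loss terms, which satisfies \eqref{BE} in integral form along almost every characteristic, and whose energy does not exceed the initial one: $\norm{F(t)}_{L^1_2}\le\norm{F_0}_{L^1_2}$ for all $t$.

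\begin{theorem}\label{thm:main}
Assume (H1)--(H2), and either $\gamma>0$ and $k>3$, or $\gamma=0$ and $k>5$. There are $\eta,\eta_0,C,\lambda>0$ with the following property. Every admissible datum with $\eps=\norm{f_0}_k\le\eta$ has exactly one global solution such that $\sup_t\norm{f(t)}_k\le\eta_0$. This solution conserves \eqref{cons}, and for all $t\ge0$
\begin{equation}\label{decay}
\norm{f(t)}_k\le Ce^{-\lambda t}\big(\norm{f_0}_k+\norm{f_0}_{L^1_2}\big).
\end{equation}
Moreover
\begin{equation}\label{log}
\norm{f_0}_{L^1_2}\le C\eps\times\begin{cases}1&\text{if }k>5,\\ \log\log(1/\eps)&\text{if }k=5,\\ (\log(1/\eps))^{(5-k)/2}&\text{if }3<k<5.\end{cases}
\end{equation}
The constants depend only on $k$, $N$, the $m_i$, the $c_{\infty,i}$ and the kernels.
\end{theorem}

Neither range of exponents can be enlarged.

\begin{theorem}\label{thm:sharp}
Assume (H1)--(H2). There is $c>0$ such that the following hold.
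\begin{itemize}
\item[(i)] Let $\gamma>0$. For all small $\eps,T>0$ there is an admissible datum, with $f_0$ compactly supported and $\norm{f_0}_3\le\eps$, which has a unique solution on $[0,T]$, and $\norm{f(T)}_{L^\infty}\ge c$.
\item[(ii)] Let $\gamma>0$. There are admissible data with $\eps=\norm{f_0}_5$ arbitrarily small and $\sup_t\norm{f(t)}_5\ge c\,\eps\log\log(1/\eps)$.
\item[(iii)] Let $\gamma=0$. For every small $\eps>0$ and every $T>0$ there is an admissible datum with $\norm{f_0}_5\le\eps$, which has a unique solution, and $\norm{f(T)}_{L^\infty}\ge c\,\eps$.
\end{itemize}
\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}
\item For $k>5$ we obtain the linear estimate $\norm{f(t)}_k\le Ce^{-\lambda t}\norm{f_0}_k$ of \cite{Bri}, with a threshold independent of the masses. By (ii) and (iii) this estimate fails at $k=5$. We do not know whether a logarithmic loss is needed in the decay estimate when $3<k<5$.
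\item For $k\le5$ the initial local energy may be unbounded in $x$. For $k\le3+\gamma$ so may the initial collision frequency.
\item Already for the homogeneous equation, uniqueness can fail if the energy is allowed to increase \cite{Wen}. For $k>5+\gamma$, Lemma \ref{lem:energy} shows that the condition $\sup_t\norm{f(t)}_k\le\eta_0$ is not needed for uniqueness.
\item Unlike those of \cite{Bri}, our constants are not explicit. We do not revisit stretched exponential weights, for which there is no threshold.
\end{enumerate}
\end{remark}

Section \ref{sec:tools} collects the estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:decay} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Two computations on the gain term are postponed to the appendices.

\section{Estimates on the collision operator and toolbox}\label{sec:tools}

Write $D=\partial_t+v\cdot\nabla_x$ and
$$Q^+(f,g)=\iint Bf(\xi')g(\xi'_*)\,d\sigma d\xi_*,\qquad \nu[g]=\iint Bg(\xi_*)\,d\sigma d\xi_*,\qquad \nu=\nu[\mu],$$
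$$\Gamma(f,g)=Q^+(f,g)+Q^+(g,f),\qquad Q(f)=Q^+(f,f)-f\nu[f],\qquad Lf=\Gamma(\mu,f)-\mu\nu[f]-\nu f .$$
The perturbation solves $Df=Lf+Q(f)$, or equivalently
\begin{equation}\label{pert}
Df+\nu[F]f=\Gamma(\mu,f)+Q^+(f,f)-\mu\nu[f].
\end{equation}
We have $r^2+r_*^2=(r')^2+(r'_*)^2$, $B\le C(r^\gamma+r_*^\gamma)$ and $\mu\asymp e^{-r^2/2}$. There is $c_0>0$ such that $\nu[F]\ge c_0r^\gamma$ whenever $F\ge0$ and $F\ge\mu/2$ for $|v|\le1$. Accordingly we define
$$\cT q(t,x,\xi)=\int_0^te^{-c_0r^\gamma(t-s)}q(s,x-(t-s)v,\xi)\,ds .$$

\subsection{Pointwise bounds}

We order the incoming particles by their energy and put
$$\Gamma^>(f,g)=\iint B\big[f(\xi')g(\xi'_*)\one_{r'\ge r'_*}+g(\xi')f(\xi'_*)\one_{r'_*\ge r'}\big]d\sigma d\xi_* .$$
For $f,g\ge0$ we have $\Gamma(f,g)\le\Gamma^>(f,g)+\Gamma^>(g,f)$ and $Q^+(f,f)\le\Gamma^>(f,f)$. Note that $\Gamma^>(f,g)(\xi)$ involves $f$ only at points $\xi_1$ with $r_1\ge r/\sqrt2$.

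Let $\cW_\ell$ be the set of weights $w$ on $[1,\infty)$ such that $w(1)=1$ and
$$(s'/s)^3\le w(s')/w(s)\le(s'/s)^\ell\quad\text{for }s\le s'.$$
Put $I(w)=\int_\Xi d\xi/w$, and let $\one_{\ge s}$ be the indicator of $\{r\ge s\}$.

\begin{lemma}\label{lem:gain}
Let $\ell\ge4$, $w_1,w_2\in\cW_\ell$ and $A\ge1$. At a point $\xi$ with $r(\xi)=r$,
\begin{itemize}
\item[(a)] $\Gamma^>(\one_{\ge Ar/2}/w_1,\,1/w_2)\le C_\ell A^{-1}I(w_2)\,r^\gamma/w_1(r)$;
\item[(b)] $\Gamma^>(\one_{\ge A}\,\mu,\,1)\le Ce^{-(A^2+r^2)/10}$;
\item[(c)] $\Gamma(\mu,r^{-\ell})\le(C_*\ell^{-1}r^\gamma+C_\ell)\,r^{-\ell}$, with $C_*$ independent of $\ell$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:gain}. From now on we fix $\ell\ge k+10$ such that $C_*/(\ell-1)\le c_0/4$, and all constants may depend on $\ell$. Taking $A=1$ in (a) gives
\begin{equation}\label{tame}
\Gamma^>(|f|,|g|)\le CI(w_2)\norm f_{w_1}\norm g_{w_2}\,r^\gamma/w_1 .
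\end{equation}

A \emph{base weight} is a $w\in\cW_5$ with $I(w)\le I_0$, where $I_0$ is a fixed constant. Our smallness hypothesis will be
\begin{equation}\label{S}
F\ge0,\qquad\norm{f(t)}_w\le\eta_0\quad\text{for a base weight }w. \tag{S}
\end{equation}
The number $\eta_0$ will be decreased finitely many times. It and the other constants depend on $w$ only through $I_0$. Under \eqref{S} we have $\nu[F]\ge c_0r^\gamma$, $\int|f|d\xi\le I_0\eta_0$, and
\begin{equation}\label{Qinf}
|Q(f)|\le C\eta_0\norm f_n\,r^{\gamma-n}\qquad(5\le n\le\ell).
\end{equation}
For the gain term this is \eqref{tame}. In the loss term, use $\int|f_*|d\xi_*\le I_0\eta_0$ on $\{r_*\le r\}$, and $|f|\le\eta_0r^{-3}$, $|f_*|\le\norm f_nr_*^{-n}$ on $\{r_*\ge r\}$.

\subsection{From integral to pointwise bounds}

We use time-dependent weights $W(t,r)$, $0\le t\le T$, such that
\begin{equation}\label{W}
\frac{W(t,\cdot)}{W(t,1)}\in\cW_\ell,\qquad W(t,r)\le C_We^{c_0r^\gamma(t-s)/2}W(s,r)\quad(s\le t).
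\end{equation}
Put
$$\norm u_W=\sup_{t\le T}\norm{u(t)}_{W(t,\cdot)},\qquad [u]_W=\sup_{t\le T}\ \sup_{\rho\ge1}\ \rho^{-3}\iint_{\rho\le r\le2\rho}W|u|\,dxd\xi .$$
The second condition in \eqref{W} gives $\norm{\cT(r^\gamma q)}_W\le C\norm q_W$.

\begin{lemma}\label{lem:mix}
Let $W$ satisfy \eqref{W} and let $\cK u=\Gamma(\mu,u)$. If $W=e^{\lambda t}r^n$ with $n\ge5$, we also allow $\cK u=\Gamma(\mu,u)+\mu\nu[u]$. If $0\le u\le S+\cT\cK u$ and $\norm u_W<\infty$, then
$$\norm u_W\le C\big(\norm S_W+[u]_W\big).$$
The constant depends on $W$ and $T$ only through $C_W$.
\end{lemma}

The operator $\cK$ is an integral operator in $\xi$ (see Appendix \ref{app:two}). For $A\ge2$, let $\cK_A$ be obtained by restricting its kernel to $r/A\le r_1\le Ar$, and write
$$\cK_Au(\xi)=r^\gamma\int\kappa(\xi,\xi_1)u(\xi_1)\,d\xi_1.$$
The following estimate is proved in Appendix \ref{app:two}.

\begin{lemma}\label{lem:two}
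We have $\int\kappa(\xi,\xi_1)d\xi_1\le C_A$ and, for $\phi\ge0$,
$$\iint\kappa(\xi,\xi_1)\kappa(\xi_1,\xi_2)\phi(\xi_2)\,d\xi_1d\xi_2\le C_A\Big(r^{-3}\int_{A^{-2}r\le r_2\le A^2r}\phi^4\,d\xi_2\Big)^{1/4}.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
\textbf{Step 1: truncation.} We claim that
$$\cK(1/W)\le Cr^\gamma/W,\qquad(\cK-\cK_A)(1/W)\le CA^{-1}r^\gamma/W.$$
Where $1/W$ is evaluated at the more energetic particle, both bounds follow from Lemma \ref{lem:gain}(a), since then $r_1\ge r/\sqrt2$. Where $\mu$ is evaluated at the more energetic particle, use Lemma \ref{lem:gain}(b) and $W(t,r)\le r^\ell W(t,1)$. In the part removed by the truncation, the argument of $\mu$ then lies in $\{r\ge A/2\}$. For the term $\mu\nu[u]$, note that $\int_{r_1\ge Ar}r_1^{\gamma-n}d\xi_1\le C/A$, and that $r_1<r/A$ forces $r>A$, where $\mu$ is small.

Thus $u\le S+CA^{-1}\norm u_W/W+\cT\cK_Au$, and the norm of $\cT\cK_A$ is bounded independently of $A$. Iterating eight times and then fixing $A$ large, we get
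\begin{equation}\label{eight}
\norm u_W\le C\norm S_W+2\norm{(\cT\cK_A)^8u}_W .
\end{equation}
In the rest of the proof, constants depend on this $A$.

\smallskip
\textbf{Step 2: the iterated term.} Fix $(t,x,\xi_0)$ and put $r=r_0$, $\vartheta=r^\gamma$ and
$$d\mathbb P=\prod_{j=0}^7\kappa(\xi_j,\xi_{j+1})\,d\xi_{j+1}.$$
This measure has bounded mass, and on its support all the $r_j$ are comparable to $r$. Let $U=Wu$, extended by zero to negative times. Write the eight flight times as $s_j/\vartheta$. By \eqref{W},
$$W(\cT\cK_A)^8u\,(t,x,\xi_0)\le C\int d\mathbb P\int_{\R_+^8}e^{-c\sum s_j}\,U\Big(t-\frac1\vartheta\sum_{j=0}^7s_j,\ x-\frac1\vartheta\sum_{j=0}^7s_jv_j,\ \xi_8\Big)ds .$$
Let $\Lambda\ge1$ and $0<\beta<1$. The region $s\notin[0,\Lambda]^8$ contributes at most $Ce^{-c\Lambda}\norm u_W$.

Let $\Delta=|\det(v_2-v_0,v_4-v_0,v_6-v_0)|$. If $\Delta\le(\beta r)^3$, then one of three distances is at most $\beta r$: from $v_2$ to $v_0$, from $v_4$ to the line through $v_0,v_2$, or from $v_6$ to the plane through $v_0,v_2,v_4$. Given the earlier even-indexed velocities, each condition confines one velocity to a set of measure at most $C\beta r^3$. By Lemma \ref{lem:two}, this region contributes at most $C\beta^{1/4}\norm u_W$.

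\smallskip
\textbf{Step 3: change of variables.} In the remaining region, fix the velocities and $s_1,s_3,s_5,s_7$. The map from $(s_0,s_2,s_4,s_6)$ to the time and position arguments of $U$, viewed in $\R\times\R^3$, is affine. Its Jacobian is $\vartheta^{-4}\Delta\ge\vartheta^{-4}(\beta r)^3$. The time lies in $[t-8\Lambda/\vartheta,t]$, and the position lies in a ball of radius $C\Lambda r/\vartheta$. Since $r/\vartheta\ge1$, this ball meets at most $C(\Lambda r/\vartheta)^3$ periods. The integral in $s$ is therefore at most $C_{\beta,\Lambda}\,\phi(\xi_8)$, where
$$\phi(\xi)=\vartheta\int_{t-8\Lambda/\vartheta}^t\int_{\T^3}U(t',y,\xi)\,dydt' .$$
Now $\phi\le8\Lambda\norm u_W$, and $r^{-3}\int\phi\,d\xi_8\le C\Lambda[u]_W$ over the range of $\xi_8$. Lemma \ref{lem:two}, applied to the last two collisions, gives
$$\norm{(\cT\cK_A)^8u}_W\le C(e^{-c\Lambda}+\beta^{1/4})\norm u_W+C_{\beta,\Lambda}\norm u_W^{3/4}[u]_W^{1/4}.$$
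Take $\Lambda$ large and $\beta$ small, insert this in \eqref{eight}, and use Young's inequality.
\end{proof}

\subsection{Integral estimates}

\begin{lemma}\label{lem:povzner}
Let $2<p\le q$. There are $c_1,M>0$ such that the following holds for every $\psi$ with $\psi(1)=1$ and $(s'/s)^p\le\psi(s')/\psi(s)\le(s'/s)^q$ for $s\le s'$. Let $\chi=\one_{r\le M}$ and $\iota\in\{0,1\}$. If $Dg=Lg-\iota M\chi g+h$, with $g$ bounded in $L^1(r^\gamma\psi)$ and $h$ bounded in $L^1(\psi)$, then
\begin{equation}\label{pov}
\frac d{dt}\norm g_{L^1(\psi)}+4c_1\norm g_{L^1(r^\gamma\psi)}\le(1-\iota)M\norm g_{L^1}+\norm h_{L^1(\psi)} .
\end{equation}
Moreover, under \eqref{S},
\begin{equation}\label{Q1}
\norm{Q(f)}_{L^1(\psi)}\le C_q\eta_0\norm f_{L^1(r^\gamma\psi)} .
\end{equation}
\end{lemma}

\begin{proof}
The pre-post collisional change of variables gives
$$\int\psi\,\mathrm{sgn}(g)Lg\,d\xi\le\int|g|\Theta\,d\xi,\qquad\Theta=\iint B\mu_*(\psi'+\psi'_*+\psi_*-\psi)\,d\sigma d\xi_* .$$
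Let $e^2=r^2+r_*^2$. The growth conditions on $\psi$ yield
$$\frac{\psi'+\psi'_*+\psi_*}{\psi}\le\Big(\frac er\Big)^q\Big[\Big(\frac{r'}e\Big)^p+\Big(\frac{r'_*}e\Big)^p+\Big(\frac{r_*}e\Big)^p\Big].$$
As $r\to\infty$ with $\xi_*$ and $\theta\in(0,\pi)$ fixed, the right-hand side tends to $(1-\alpha)^{p/2}+\alpha^{p/2}<1$, where
$$\alpha=\frac{4m_im_j}{(m_i+m_j)^2}\sin^2\frac\theta2\in(0,1).$$
By dominated convergence, $\Theta\le-4c_1r^\gamma\psi+M\chi$ for suitable $c_1$ and $M$ depending only on $p,q$. As $\psi\ge1$, this proves \eqref{pov}.

Next, $\int\psi|Q(f)|d\xi\le C\iiint B|f||f_*|\psi(e)$. By symmetry we may restrict to $r_*\le r$, where $B\psi(e)\le C_qr^\gamma\psi(r)$. This proves \eqref{Q1}.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $F,G$ be solutions and $h=F-G$. If $\int r^{2+\gamma}F\,d\xi$ is bounded on $[s,t]\times\T^3$, then
\begin{equation}\label{onesided}
\norm{h^+(t)}_{L^1_2}\le\norm{h^+(s)}_{L^1_2}+\int_s^t\!\!\iint r^2F\,\nu[|h|]\,dxd\xi d\tau .
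\end{equation}
If in addition $F$ conserves $\norm F_{L^1_2}$, $F_0=G_0$ and $F(s)=G(s)$, then $F=G$ on $[s,t]$. Finally, every solution satisfies $\norm{f(t)}_{L^1_2}\le e^{Ct}\norm{f_0}_{L^1_2}$.
\end{lemma}

\begin{proof}
Let $Z=FF_*-GG_*$. Along characteristics,
$$Dh^+\le\iint B\big((Z')^+-\one_{h>0}Z\big)\,d\sigma d\xi_* .$$
Since $Z^+\le FF_*$ and $\one_{h>0}|Z|\le F(F_*+G_*)$, both terms are integrable against $r^2$. By symmetry and the conservation of energy in a collision, $\iiint Br^2(Z')^+=\iiint Br^2Z^+$. If $h>0$, then $Z^+-Z=Z^-\le Fh_*^-$. If $h\le0$, then $Z^+\le Fh_*^+$. This proves \eqref{onesided}.

In the second statement $\iint r^2h\ge0$, so $\norm h_{L^1_2}\le2\norm{h^+}_{L^1_2}$, and Gronwall's lemma applies. For the third, apply \eqref{onesided} to the pair $(\mu,\mu+f)$, for which $h^+=f^-$. Then use $\norm f_{L^1_2}=2\norm{f^-}_{L^1_2}+\iint r^2f$ and $\iint r^2f(t)\le\iint r^2f_0$.
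\end{proof}

\subsection{The linearised semigroup}

Let $H=L^2(\T^3\times\Xi,\mu^{-1}dxd\xi)$. Let $\mathcal N$ be the space of products of $\mu$ with the $N+4$ collision invariants in \eqref{cons}, and let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal N$. It extends to a bounded map from $L^1_2$ to $H$.

On $L^2(\Xi,\mu^{-1}d\xi)$ the operator $L$ is self-adjoint and nonpositive, with kernel $\mathcal N$, and $L+\nu$ is compact. Compactness for mixtures is due to \cite{BGPS}. We use the version in \cite{Ber}, which applies when $B_{ij}/|v-v_*|\le C(1+|v-v_*|^{\alpha-2})$ for some $\alpha\in(0,1)$, as is the case here. (Replacing $b_{ii}$ by its even part does not change $L$.) As $\nu\ge c_0$, Weyl's theorem shows that $L$ has a spectral gap.

The next lemma is in \cite{BD} under more restrictive assumptions on the $b_{ij}$.

\begin{lemma}\label{lem:semigroup}
There is $\lambda_0>0$ such that $\norm{e^{t(L-v\cdot\nabla_x)}(1-\Pi)}_{H\to H}\le Ce^{-\lambda_0t}$.
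\end{lemma}

\begin{proof}
The semigroup consists of contractions and commutes with $\Pi$. By the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} and Fourier series in $x$, it suffices to prove
$$\norm{(\mathrm i\tau+\mathrm in\cdot v-L)h}\ge c\norm h\qquad(\tau\in\R,\ n\in2\pi\mathbb Z^3)$$
in $L^2(\Xi,\mu^{-1}d\xi)$, with $h\perp\mathcal N$ when $n=0$.

Suppose that the left-hand side tends to $0$ along $(\tau_j,n_j,h_j)$ with $\norm{h_j}=1$. Then $\langle Lh_j,h_j\rangle\to0$. By the spectral gap, a subsequence of $h_j$ converges to some $h\in\mathcal N$ of norm $1$. In particular $n_j\ne0$ for large $j$. We may assume that $(\tau_j,n_j)/|(\tau_j,n_j)|\to(\tau,n)\ne0$. Divide by $|(\tau_j,n_j)|\ge1$ and test against bounded compactly supported functions. This gives $(\tau+n\cdot v)h=0$, hence $h=0$, a contradiction.
\end{proof}

\section{Exponential decay of solutions with finite energy}\label{sec:decay}

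Call a solution on $[0,T]$ \emph{regular} if $\sup_{t\le T}\norm{f(t)}_\ell<\infty$. Regular solutions conserve \eqref{cons}, and they have all the moments used below. We prove estimates for them that do not involve the size of $\norm f_\ell$, and then pass to the limit.

\subsection{Regular solutions}

\begin{lemma}\label{lem:local}
Let $w$ be a base weight, and let $F_0\ge0$, $\norm{f_0}_\ell<\infty$ and $\norm{f_0}_w<\eta_0$. Then there is a regular solution, with $\norm{f(t)}_w$ continuous, which can be continued until $\norm{f(t)}_w$ reaches $\eta_0$, and for all times if this never happens.
\end{lemma}

\begin{proof}
Let $F^0=\mu$ and define $F^{n+1}\ge0$ by
$$DF^{n+1}+\nu[F^n]F^{n+1}=Q^+(F^n,F^n),\qquad F^{n+1}(0)=F_0.$$
By Lemma \ref{lem:gain}(c) and the choice of $\ell$,
\begin{equation}\label{contr}
\Gamma(\mu,|g|)+\mu\nu[|g|]\le\Big(\frac{c_0}4r^\gamma+C\Big)r^{-j}\norm g_j\qquad(j=\ell-1,\ \ell).
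\end{equation}
As long as $\norm{f^n}_w\le2\eta_0$, Duhamel's formula for the iterated form of \eqref{pert}, together with \eqref{tame} and \eqref{contr}, gives
\begin{align*}
\norm{f^{n+1}(t)}_\ell&\le\norm{f_0}_\ell+(\tfrac12+Ct)\sup_{s\le t}\norm{f^n(s)}_\ell,\\
\norm{f^{n+1}(t)}_w&\le\norm{f_0}_w+Ct\sup_{s\le t}\norm{f^n(s)}_\ell .
\end{align*}
So $\norm{f^n}_\ell\le4\norm{f_0}_\ell$ and $\norm{f^n}_w\le2\eta_0$ for a time depending only on $\norm{f_0}_\ell$. The differences $h^n=f^n-f^{n-1}$ satisfy
$$Dh^{n+1}+\nu[F^n]h^{n+1}=\Gamma(\mu,h^n)+\tfrac12\Gamma(f^n+f^{n-1},h^n)-F^n\nu[h^n].$$
By \eqref{tame} and \eqref{contr}, the right-hand side is at most
$$\Big(\frac{c_0}2r^\gamma+C(1+\norm{f_0}_\ell)\Big)r^{1-\ell}\norm{h^n}_{\ell-1}.$$
The scheme therefore converges in $\norm\cdot_{\ell-1}$ for a short time.

For the limit, $\norm{Df}_{\ell-1}$ is bounded, so $\norm{f(t)}_w$ is continuous. While \eqref{S} holds, the first inequality above shows that $\norm{f(t)}_\ell$ grows at most exponentially. This gives the continuation statement.
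\end{proof}

The first a priori estimate describes the initial layer, in which the tail of the solution is damped.

\begin{prop}\label{prop:layer}
Let $\gamma>0$. There is $J_0>0$ with the following property. Let a regular solution satisfy \eqref{S} on $[0,T]$, where $T\le1$ and
$$J_w(T):=\int_\Xi\frac{\min(1,Tr^\gamma)}{w}\,d\xi\le J_0.$$
Put $\delta=\norm{f_0}_w+\norm{f_0}_{L^1_2}$. Then, for $0<t\le T$,
\begin{equation}\label{layer}
|f(t,x,\xi)|\le\frac{C\delta}{w(r)(1+tr^\gamma)^{4/\gamma}},\qquad\norm{f(t)}_{L^1_{2+\gamma}}\le\frac{C\delta}t .
\end{equation}
\end{prop}

\begin{proof}
Let $M_p=\norm{f(t)}_{L^1_p}$. Lemma \ref{lem:energy} gives $M_2\le C\delta$. Lemma \ref{lem:povzner} with $\psi=r^6$ gives $M_6'+3c_1M_{6+\gamma}\le C\delta$. By H\"older's inequality, $M_{6+\gamma}\ge M_6^{1+\gamma/4}M_2^{-\gamma/4}$. Comparison with a large multiple of $\delta t^{-4/\gamma}$ yields $M_6\le C\delta t^{-4/\gamma}$. The bound on $M_{2+\gamma}$ follows by interpolation.

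The weight $W=w(r)(1+tr^\gamma)^{4/\gamma}$ satisfies \eqref{W}. Since $w\le r^5$,
$$[f]_W\le C\sup_t\,(M_2+t^{4/\gamma}M_6)\le C\delta.$$
Let $\omega(t)=\int r^\gamma W^{-1}d\xi$, so that $\int_0^T\omega\,dt\le CJ_w(T)$. By \eqref{pert}, $|f|\le S+\cT\Gamma(\mu,|f|)$ with
$$S=e^{-c_0r^\gamma t}|f_0|(x-tv,\xi)+\cT\big(Q^+(|f|,|f|)+\mu\nu[|f|]\big).$$
From \eqref{tame} and $\nu[|f|]\le Cr^\gamma\omega(t)\norm f_W$ we get $\norm S_W\le C\delta+C(\eta_0+J_0)\norm f_W$. Lemma \ref{lem:mix} concludes the proof if $\eta_0$ and $J_0$ are small.
\end{proof}

The second estimate is global in time.

\begin{prop}\label{prop:decay}
Let $\gamma\in[0,1]$ and $5<n\le\ell-5$. If $\eta_0$ is small enough, depending on $n$, every regular solution on $[0,T]$ with $\Pi f_0=0$ that obeys \eqref{S} satisfies
$$\norm{f(t)}_n\le Ce^{-\lambda t}\norm{f_0}_n,$$
with $C$ and $\lambda>0$ independent of $T$.
\end{prop}

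\begin{proof}
Fix $p\in(2,n-3)$ and $q=n-2$ in Lemma \ref{lem:povzner}, and let $\lambda=\min(c_0/2,c_1,\lambda_0/2)$. Put
$$X=\sup_{t\le T}e^{\lambda t}\norm{f(t)}_n,\qquad Y=\sup_{t\le T}e^{\lambda t}\norm{f(t)}_{L^1}\le CX .$$

\textbf{Step 1: $X$ is controlled by $Y$.} For small $\eta_0$, \eqref{pov} and \eqref{Q1} give
\begin{equation}\label{mom}
\norm{f(t)}_{L^1(\psi)}+c_1\int_0^te^{-2c_1(t-s)}\norm{f(s)}_{L^1(r^\gamma\psi)}ds\le Ce^{-\lambda t}\big(\norm{f_0}_{L^1(\psi)}+Y\big).
\end{equation}
For $\rho\ge1$ take $\psi=\min(r^q,\rho^{q-p}r^p)$. Then $\norm{f_0}_{L^1(\psi)}\le C\rho\norm{f_0}_n$, while $\rho^{-3}r^n\le C\psi/\rho$ for $\rho\le r\le2\rho$. Hence $[f]_W\le C(\norm{f_0}_n+Y)$ for $W=e^{\lambda t}r^n$.

Apply Lemma \ref{lem:mix}, with the second choice of $\cK$, to Duhamel's formula for $Df=Lf+Q(f)$. By \eqref{Qinf},
\begin{equation}\label{XY}
X\le C\big(\norm{f_0}_n+Y+\eta_0X\big).
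\end{equation}

\textbf{Step 2: the damped part.} Let $f_1$ solve
$$Df_1=Lf_1-M\chi f_1+Q(f),\qquad f_1(0)=f_0 .$$
By \eqref{contr} this linear problem has a solution with $\norm{f_1}_{\ell-1}$ bounded on $[0,T]$. Set $E=\norm{f_0}_n+\eta_0X$. We use \eqref{pov} with $\iota=1$ and $\psi=r^p$, followed by \eqref{Q1} and \eqref{mom}:
$$\norm{f_1(t)}_{L^1_p}\le e^{-2c_1t}\norm{f_0}_{L^1_p}+C\eta_0\int_0^te^{-2c_1(t-s)}\norm{f(s)}_{L^1_{p+\gamma}}ds\le Ce^{-\lambda t}E .$$
Lemma \ref{lem:mix} with $W=e^{\lambda t}r^5$, together with \eqref{Qinf}, now gives $\norm{f_1(t)}_5\le Ce^{-\lambda t}E$. In particular $\norm{\chi f_1(t)}_H\le Ce^{-\lambda t}E$.

\smallskip
\textbf{Step 3: the remainder.} The function $f_2=f-f_1$ solves $Df_2=Lf_2+M\chi f_1$ with $f_2(0)=0$. The space $H$ embeds in every $L^1_s$, and \eqref{pov} gives uniqueness for this equation. Therefore
$$f_2(t)=\int_0^te^{(t-s)(L-v\cdot\nabla_x)}M\chi f_1(s)\,ds.$$
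Lemma \ref{lem:semigroup} bounds $\norm{(1-\Pi)f_2(t)}_H$ by $Ce^{-\lambda t}E$. Since $\Pi f(t)=0$, we also have
$$\norm{\Pi f_2(t)}_H=\norm{\Pi f_1(t)}_H\le C\norm{f_1(t)}_{L^1_2}\le Ce^{-\lambda t}E.$$
Thus $Y\le CE$, and \eqref{XY} gives $X\le C\norm{f_0}_n$ for small $\eta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: existence and decay}

We first prove \eqref{log}. Since $\iint r^2f_0=0$ and $f_0^-\le\min(\mu,\eps r^{-k})$,
\begin{equation}\label{neg}
\norm{f_0}_{L^1_2}=2\norm{f_0^-}_{L^1_2}\le2\int r^2\min(\mu,\eps r^{-k})\,d\xi .
\end{equation}
Splitting the integral at $r=2\sqrt{\log(1/\eps)}$ gives \eqref{log}. In particular $\delta=\norm{f_0}_k+\norm{f_0}_{L^1_2}$ is at most $C\sqrt\eps$.

Take $w=r^{\min(k,5)}$ and $I_0=I(r^{\min(k,7/2)})$. Suppose first that $\norm{f_0}_\ell<\infty$, and consider the regular solution of Lemma \ref{lem:local} while \eqref{S} holds.

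If $k>5$, Proposition \ref{prop:decay} with $n=k$ gives \eqref{decay}. If $\gamma>0$, fix $T_0\in(0,1]$ with $J_w(T_0)\le J_0$. Then \eqref{layer} holds on $[0,T_0]$ and implies $\norm{f(T_0)}_7\le C\delta$. Proposition \ref{prop:decay} with $n=7$ gives
\begin{equation}\label{late}
\norm{f(t)}_7\le Ce^{-\lambda t}\delta\qquad(t\ge T_0).
\end{equation}
Together with \eqref{layer}, this proves \eqref{decay} for $k\le5$. In all cases $\norm{f(t)}_k\le\eta_0/2$ if $\eta$ is small, so the solution is global.

We now treat general data. For $g\in L^1_2$, let $\mathsf Pg$ be the product of $\one_{|v|\le1}$ with a collision invariant, chosen so that $\mathsf Pg$ and $g$ give the quantities \eqref{cons} the same values. Its supremum is bounded by a constant times these values. For large $n$,
$$f_0^n=f_0\one_{r\le n}-\mathsf P(f_0\one_{r\le n})$$
defines an admissible datum. Moreover $f_0^n\to f_0$ in $L^1_2$, and $\norm{f_0^n}_k\le\eps+o(1)$. The corresponding solutions $F^n$ obey the above bounds uniformly in $n$. In particular
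$$|DF^n|\le Cr^{-3}(r^\gamma+\omega(t)),$$
with $\omega$ locally integrable on $[0,\infty)$ and locally bounded on $(0,\infty)$. So a subsequence of $F^n(t)$ converges weakly-$*$ for every $t$, and the limit $F$ has initial value $F_0$.

By the averaging lemma \cite{GLPS}, the averages of $F^n$ against bounded compactly supported functions of $\xi$ converge strongly in $L^2_{\rm loc}((0,\infty)\times\T^3)$. The weak form of $Q(F^n)$ is the integral of $F^n(\xi)F^n(\xi_*)$ against a locally bounded kernel. On bounded velocity sets, this kernel can be approximated in $L^1$ by finite sums of tensor products. Large velocities contribute uniformly little, because for $t>0$ the $F^n$ are locally uniformly bounded in $\norm\cdot_7$, or in $\norm\cdot_k$ with $k>5$.

Hence $F$ solves \eqref{BE}, and the same tail bound shows that it conserves \eqref{cons}. The estimate \eqref{decay} passes to the limit, as do \eqref{layer} and \eqref{late} when $\gamma>0$.

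\subsection{Proof of Theorem \ref{thm:main}: uniqueness}

For $\gamma=0$ and $k>5$, uniqueness follows from Lemma \ref{lem:energy}. Let $\gamma>0$. Let $F$ be the solution just constructed, and let $G=\mu+g$ be a solution with the same datum and $\sup_t\norm{g(t)}_k\le\eta_0$. Replacing $k$ by $\min(k,7/2)$, we may assume $k\le7/2$. We work on $[0,T]$ with $T\le T_0$, and put
$$W=r^k(1+tr^\gamma)^{3/2},\qquad\omega(t)=\int\frac{r^\gamma}W\,d\xi,\qquad\alpha=\frac{k-3}2 .$$
Since $k-3+3\gamma/2\le2$, we have $[u]_W\le C\sup_t\norm{u(t)}_{L^1_2}$. Also
\begin{equation}\label{alpha}
\int_0^t\omega\,ds\le C\int r^{-k}\min(1,tr^\gamma)\,d\xi\le Ct^\alpha .
\end{equation}

\textbf{Step 1: the tail of $G$ is damped.} The weights $W_n=r^k\min(1+tr^\gamma,n)^{3/2}$ satisfy \eqref{W} uniformly in $n$, and $\norm g_{W_n}<\infty$. We have $g^-\le(\eta_0\mu)^{1/2}$. By \eqref{neg} and Lemma \ref{lem:energy}, $[g]_{W_n}\le C\eta_0^{1/2}$. Equation \eqref{pert}, used as an upper bound for $g$, gives $|g|\le S+\cT\Gamma(\mu,|g|)$ with
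$$S=g^-+e^{-c_0r^\gamma t}|f_0|(x-tv,\xi)+\cT\big(Q^+(|g|,|g|)+\mu\nu[g^-]\big).$$
By \eqref{tame}, $\norm S_{W_n}\le C\eta_0^{1/2}+C\eta_0\norm g_{W_n}$. Apply Lemma \ref{lem:mix} and let $n\to\infty$. This gives $\norm g_W\le C\eta_0^{1/2}$. The same bound holds for $f$.

\smallskip
\textbf{Step 2: pointwise bound on the difference.} Let $h=F-G$, $X=\norm h_W<\infty$ and $E=\sup_{t\le T}\norm{h(t)}_{L^1_2}$. We have $h(0)=0$ and
$$Dh+\nu[G]h=\Gamma(\mu,h)+\tfrac12\Gamma(f+g,h)-(\mu+f)\nu[h].$$
By Step 1, \eqref{tame} and $\nu[|h|]\le CX(r^\gamma+\omega)$, the last two terms are bounded by
$$CX\big(\eta_0^{1/2}r^\gamma+\omega(t)\big)/W.$$
Lemma \ref{lem:mix} and \eqref{alpha} give $X\le CE+C(\eta_0^{1/2}+T^\alpha)X$. Hence $X\le CE$ for small $\eta_0$ and $T$.

The whole right-hand side of the equation for $h$ is at most $CXr^{-k}(r^\gamma+\omega)$. Therefore $|h|\le CXr^{-k}(\min(1,tr^\gamma)+t^\alpha)$, and
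\begin{equation}\label{smallmass}
\sup_x\int|h(t)|\,d\xi\le Ct^\alpha E .
\end{equation}

\textbf{Step 3: energy bound on the difference.} By \eqref{layer}, estimate \eqref{onesided} holds on $[s,t]$ for $s>0$. As $s\to0$, both $F(s)$ and $G(s)$ tend to $F_0$ in $L^1_{\rm loc}$. By the energy inequality they do so in $L^1_2$. Thus we may take $s=0$.

In the last term of \eqref{onesided}, use $Br^2\le Cr^{2+\gamma}$ for $r_*\le r$, and $Br^2\le Cr^\gamma r_*^2$ for $r_*\ge r$. With \eqref{layer}, \eqref{smallmass} and $F\le C/W$, this gives
$$\iint r^2F\nu[|h|]\le C\norm{F}_{L^1_{2+\gamma}}\sup_x\int|h|\,d\xi+C\omega(t)E\le C\big(t^{\alpha-1}+\omega(t)\big)E .$$
Since $\norm h_{L^1_2}\le2\norm{h^+}_{L^1_2}$, we obtain $E\le CT^\alpha E$. So $h=0$ on $[0,T]$ for small $T$. For later times $\norm{F(t)}_7$ is bounded, and Lemma \ref{lem:energy} completes the proof. \qed

\section{Optimality of the thresholds}\label{sec:sharp}

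\subsection{Instability for $k\le3$}

We aim fast particles at a small ball, so that they scatter away the slow particles inside it. Chen and Holmer \cite{CH} used thin beams in a related way to prove ill-posedness in Sobolev spaces.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Fix $\ell$ as for $k=4$. For $0<\beta\le1$ and $R\ge3$, let
$$\zeta(r)=r^{-4}+\frac\beta{\log R}\,r^{-3}\min(1,R/r),\qquad w=\zeta(1)/\zeta .$$
Then $w\in\cW_4$. Uniformly in $R$ and $\beta$, we have $I(w)\le C$ and $J_w(T)\le C(T^{1/2}+\beta)$. So $w$ is a base weight for a fixed $I_0$. Fix $\beta$ so that $J_w(T)\le J_0$ for all small $T$ and all $R$.

For small $\rho>0$, let $\mathcal E$ be the set of $(x,\xi)$ such that $r\le R$ and $x+sv$ is within distance $\rho$ of $0$ for some $s\in[0,T]$. Its measure is at most $C_R\rho^2$. With $a>0$ to be fixed, put
$$g=\frac{a\beta}{\log R}\,r^{-3}\one_{\mathcal E},\qquad f_0=g-\mathsf Pg .$$
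For fixed $R$ and $\rho$ small enough, the datum is admissible, $F_0\ge g$, and
$$\norm{f_0}_3\le\frac{2a\beta}{\log R},\qquad\norm{f_0}_w+\norm{f_0}_{L^1_2}\le3a .$$
Fix $a$ small, independently of $R$ and $T$. By Lemma \ref{lem:local} and Proposition \ref{prop:layer}, there is a regular solution on $[0,T]$ that satisfies \eqref{layer}. By Lemma \ref{lem:energy} it is the only solution.

From \eqref{layer}, $\nu[F]\le C(r^\gamma+\omega(t))$ with $\int_0^T\omega\le C$. If $|y|\le\rho$, $s\le T$ and $r_*\le R$, then $(y-sv_*,\xi_*)\in\mathcal E$. Dropping the gain term, we find
$$F(s,y,\xi_*)\ge\frac c{\log R}\,r_*^{-3}e^{-Csr_*^\gamma}.$$
Let $|x|,|v|\le\rho/2$, and let $R$ be so large that $TR^{\gamma/2}\ge1$. Then
$$\int_0^T\nu[F](s,x+sv,\xi)\,ds\ge\frac c{\log R}\int_{\sqrt R\le r_*\le R}r_*^{-3}\int_0^Tr_*^\gamma e^{-Csr_*^\gamma}ds\,d\xi_*\ge c_2,$$
with $c_2>0$ independent of $R$, $T$ and $\rho$. By \eqref{tame}, $Q^+(F,F)\le C$ at these velocities. Hence, on a set of positive measure,
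$$F(T,x+Tv,\xi)\le e^{-c_2}\mu(\xi)+\frac C{\log R}+CT .$$
For small $T$ and large $R$, this is below $\mu(\xi)$ by a fixed amount, while $\norm{f_0}_3\le\eps$.
\end{proof}

\subsection{The exponent $k=5$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
For small $\eps$, let $\rho^2=\log(1/\eps)$ and
$$g=\eps r^{-5}\big(\one_{\rho<r\le\rho^2}-\one_{r\le\rho}\big),\qquad f_0=g-\mathsf Pg .$$
We have $\int_{r\le s}r^{-3}d\xi=c_3\log s+O(1)$ with $c_3>0$. So the quantities \eqref{cons} of $g$ are $O(\eps)$. It follows that the datum is admissible, that $\norm{f_0}_5\asymp\eps$, and that $\norm{f_0}_{L^1_2}\le C\delta$, where $\delta=\eps\log\rho$.

Theorem \ref{thm:main} gives $\norm{f(t)}_5\le C\delta$, and so $|Df|\le C\delta r^{\gamma-5}$. At time $t=\beta\rho^{-\gamma}$, this bound and \eqref{layer} yield
$$\iint_{r\le\rho}r^2f(t)\le-c_3\delta+C\eps+C\beta\delta,\qquad\iint_{r\ge A\rho}r^2|f(t)|\le\frac{C\delta}{\beta A^\gamma}.$$
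Fix $\beta$ small and then $A$ large. Since $\iint r^2f(t)=0$, for small $\eps$ we get
$$\frac{c_3\delta}2\le\iint_{\rho\le r\le A\rho}r^2f(t)\le C\norm{f(t)}_5\log A.$$
As $\delta=\frac\eps2\log\log(1/\eps)$, the claim follows.
\end{proof}

The last statement reflects the slow relaxation of energetic tails for Maxwellian molecules, found by Carlen and Lu \cite{CL}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $\mu^\beta$ be the Maxwellian with the same densities as $\mu$ and temperature $1-\beta$. Let $g_R=aR^{-5}\one_{R\le r\le2R}$, where $a=O(\beta)$ is chosen so that $\mu^\beta+g_R$ has the same kinetic energy as $\mu$. The mass of $g_R$ is $O(R^{-2})$. So for large $R$ the datum
$$F_0^R=\mu^\beta+g_R-\mathsf P(\mu^\beta+g_R-\mu)$$
is admissible, $\norm{F_0^R-\mu}_5\le C\beta$, and $F_0^R\to\mu^\beta$ in $L^1$ as $R\to\infty$.

For $\gamma=0$ the collision operator is a bounded quadratic map on $L^1$ and on $L^1_2$. The homogeneous equation therefore has a global conservative solution $F^R$, and
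$$\norm{F^R(T)-\mu^\beta}_{L^1}\le e^{CT}\norm{F_0^R-\mu^\beta}_{L^1}\to0.$$
By Lemma \ref{lem:energy}, $F^R$ is the only solution. Finally,
$$\liminf_{R\to\infty}\norm{F^R(T)-\mu}_{L^\infty}\ge\norm{\mu^\beta-\mu}_{L^\infty}\ge c\beta.$$
Take $\beta=\eps/C$ and $R$ large.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:gain}}\label{app:gain}

Radial bounds of this kind appear in \cite{GMM,Bri}. By (H2) we may replace every $b_{ij}$ by a constant.

When $\xi_1=(i,y)$ collides with $\xi_2=(j,z)$, each outgoing velocity is then uniformly distributed on a sphere
\begin{equation}\label{sphere}
\{c+\beta|y-z|\sigma:\sigma\in\Sp\},\qquad c=ay+(1-a)z,\quad a=\frac{m_i}{m_i+m_j},\quad\beta\in\{a,1-a\}.
\end{equation}
For a test function $\phi$,
\begin{equation}\label{weak}
\int\Gamma^>(f,g)\phi\,d\xi=\iiint Bf(\xi_1)g(\xi_2)\one_{r_1\ge r_2}\big[\phi(\xi_1')+\phi(\xi_2')\big]d\sigma d\xi_1d\xi_2 .
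\end{equation}
Let $f,g\ge0$ be functions of $r$ only. Then $\Gamma^>(f,g)$ is radial in $v$ for each species.

\smallskip
\textbf{Step 1: the region $r\ge2$.} On the sphere \eqref{sphere}, $|v|^2$ is uniformly distributed in an interval of length $4\beta|c||y-z|$. Testing \eqref{weak} with radial functions, we obtain
$$\Gamma^>(f,g)(\xi)\le\frac C{|v|}\iint_{r_1\ge r_2,\ r_1^2+r_2^2\ge r^2}\frac{r_1^\gamma f(r_1)g(r_2)}{|c|\,|y-z|}\,d\xi_1d\xi_2 .$$
As $|y|\le|c|+|y-z|$, we have
$$\frac1{|c||y-z|}\le\frac1{|y|}\Big(\frac1{|c|}+\frac1{|y-z|}\Big).$$
By Newton's theorem, the mean of the right-hand side over the directions of $y$ is at most $C|y|^{-2}$. For $r\ge2$ we have $|v|\ge cr$ and $r_1\ge\sqrt2$, so $d|y|\le C\,dr_1$. Hence
\begin{equation}\label{radial}
\Gamma^>(f,g)(\xi)\le\frac Cr\int_\Xi g(r_2)\int_{s_0}^\infty s^\gamma f(s)\,ds\,d\xi_2,\qquad s_0^2=\max\Big(\frac{r^2}2,\ r^2-r_2^2\Big),
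\end{equation}
with $C$ independent of $f$ and $g$. For $s\ge r/2$ we have $1/w_1(s)\le C_\ell(r/s)^3/w_1(r)$. Since $\gamma\le1$, part (a) follows for $r\ge2$.

\smallskip
\textbf{Step 2: the region $r\le2$.} Here we use the definition of $\Gamma^>$ and the bounds $1/w_1,1/w_2\le r^{-3}$. The more energetic of $\xi',\xi'_*$ satisfies $r_*^2/2\le r_1^2\le r_*^2+4$. The other one ranges over a sphere of radius comparable to $|v-v_*|$.

A sphere meets a ball of radius $s$ in an area at most $Cs^2$. So the surface integral of $r^{-3}$ over any sphere is bounded, and its mean over ours is at most $Cr_*^{-2}$. The left-hand side of (a) is therefore at most
$$C\int_{r_*^2+4\ge A^2/4}r_*^{\gamma-5}\,d\xi_*\le C/A.$$
Since $I(w_2)\ge c_\ell>0$, this completes the proof of (a).

\smallskip
\textbf{Step 3: parts (b) and (c).} In (b), the argument $\xi_1$ of $\mu$ satisfies $r_1\ge A$ and $r_1^2\ge(r^2+r_*^2)/2$. So $\mu(\xi_1)\le Ce^{-A^2/10}e^{-(r^2+r_*^2)/5}$, and we integrate in $\xi_*$.

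For (c), parts (a) and (b) show that it is enough to bound $\Gamma^>(r^{-\ell},\mu)$ for $r\ge\ell$. Use \eqref{radial} with $g=Ce^{-r^2/2}$. If $r_2\le\sqrt r$, then $s_0\ge r-1$. This region contributes at most
$$\frac{C(r-1)^{\gamma+1-\ell}}{r(\ell-2)}\le\frac{C_*}\ell\,r^{\gamma-\ell}.$$
The region $r_2\ge\sqrt r$ contributes at most $C_\ell e^{-r/4}r^{\gamma-\ell}\le C_\ell r^{-\ell}$. \qed

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

Let $\cK^0$ be the operator $\Gamma(r\mu,\cdot)$ with $B$ replaced by $1$. By the pre-post collisional change of variables, its adjoint is a finite sum of operators that average a function over the spheres \eqref{sphere}, with $z$ integrated against $\tilde\mu=r\mu$.

For fixed $y$ and $\sigma$, the map $z\mapsto c+\beta|y-z|\sigma$ has Jacobian
$$(1-a)^2\Big(1-a+\beta\,\sigma\cdot\frac{z-y}{|z-y|}\Big),$$
which is nonzero for almost every $(z,\sigma)$. So $\cK^0$ has a kernel $\kappa^0$, and $\cK$ has a kernel too. Moreover $\int\kappa^0(\xi,\xi_1)d\xi\le C$. Since $B\le Cr_1^\gamma r_2^\gamma$ in the notation of \eqref{sphere},
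$$\kappa(\xi,\xi_1)\le C_A\big(\kappa^0(\xi,\xi_1)+r^{-3}\big)\one_{r/A\le r_1\le Ar}.$$
The second term accounts for $\mu\nu[u]$. The bound $\int\kappa\,d\xi_1\le C_A$ follows from $\cK(r^{-5})\le Cr^{\gamma-5}$.

We may assume that $\phi$ is supported in $\{A^{-2}r\le r_2\le A^2r\}$. The terms in which either factor is the bounded one contribute at most $C_Ar^{-3}\int\phi$, and H\"older's inequality applies. It remains to prove that the kernel of $(\cK^0)^2$ satisfies
\begin{equation}\label{goal}
\big\|(\cK^0)^2(\xi,\cdot)\big\|_{L^{4/3}(r_2\le A^2r)}\le C_Ar^{-3/4}.
\end{equation}

Fix two partners $z',z$ and parameters $(a',\beta')$, $(a,\beta)$ as in \eqref{sphere}. Starting from $v_2$, the first collision produces
$$v_1=c'+\varrho\sigma,\qquad c'=a'v_2+(1-a')z',\quad\varrho=\beta'|v_2-z'|,$$
with $\sigma$ uniform. The second produces $v$, uniformly distributed on the sphere $\{\Psi=0\}$, where
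$$\Psi=|V-aY|^2-\beta^2|Y|^2,\qquad V=v-z,\quad Y=v_1-z .$$
This uniform law is the weak limit of $(4\pi\beta|Y|\eps)^{-1}\one_{|\Psi|\le\eps}\,dv$ as $\eps\to0$. On the set $\{|\Psi|\le\eps\}$ we have $|V|\le2|Y|+\sqrt\eps$.

For fixed $v$, the function $\Psi$ is affine in $\sigma$:
$$\Psi=\text{const}+2\varrho\,\sigma\cdot\zeta,\qquad\zeta=(a^2-\beta^2)(c'-z)-aV .$$
Hence $|\Psi|\le\eps$ has probability at most $\eps/(2\varrho|\zeta|)$ in $\sigma$. The law of $v$ has no atoms, so it does not charge the two points where $V=0$ or $\zeta=0$. By Fatou's lemma it has a density bounded by
$$\frac C{|V|\,|v_2-z'|\,|\zeta|}.$$

We take the $L^{4/3}$ norm of this bound in $v_2$, over a ball of radius $C_Ar$.
\begin{itemize}
\item If $a\ne\beta$, then $\zeta$ is a fixed nonzero multiple of $v_2-y_0$ for some $y_0$ independent of $v_2$. H\"older's inequality, with both factors in $L^{8/3}$, gives $C_Ar^{1/4}|V|^{-1}$.
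\item If $a=\beta$, then $|\zeta|=a|V|$, and we get $C_Ar^{5/4}|V|^{-2}$.
\end{itemize}
Finally, $\int\tilde\mu(z)|v-z|^{-j}dz\le Cr^{-j}$ for $j=1,2$. Integrating in $z$ and $z'$ by Minkowski's inequality yields \eqref{goal}. \qed

\end{document}
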